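\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
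\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fundamental groups and good reduction outside a fixed prime]
{Finite fundamental groups and good reduction outside one fixed prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group is the fundamental group of all geometric fibres of a smooth
projective scheme over $\Z[1/163]$. The prime $163$ may be replaced by any prime $\ell$ for which the
real cyclotomic field of conductor $\ell$ has class number greater than one. For an arbitrary prime
$\ell$, we realize over $\Z[1/\ell]$ all groups whose order has its prime factors in an explicit set
containing at least a quarter of the primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ be a prime number and write $\Lambda=\Z[1/\ell]$. A smooth projective $\Lambda$-scheme
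gives a variety over $\Q$ with good reduction outside $\ell$. Ever since Shafarevich asked whether a
curve of positive genus over $\Q$ can have good reduction everywhere, one has wanted to know how a
small set of bad primes constrains the topology of a variety; see \cite[pp.~242--243]{Maz86} and the
recent survey \cite{BMP26}.

When there are no bad primes the constraints are severe. Abrashkin \cite{Abr90} and Fontaine
\cite{Fon85, Fon93} showed that the generic fibre of a smooth proper $\Z$-scheme has $h^{i,j}=0$ for
$i\neq j$ and $i+j\leq 3$, and Schr\"oer \cite{Sch23} showed that it cannot be an Enriques surface.
We know of no smooth proper $\Z$-scheme whose complex fibre has a nontrivial fundamental group. When
the bad primes are unrestricted, there is the following classical result, which extends a
construction of Godeaux.

\begin{theorem}[\cite{Ser58}]\label{thm-serre}
Every finite group $G$ acts freely on a smooth complete intersection of dimension at least two over
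$\Q$. The quotient has geometric fundamental group $G$.
\end{theorem}

The equations in this construction are chosen by Bertini's theorem. The bad primes are therefore the
divisors of a discriminant which depends on $G$ and over which one has no control. This raises the
problem of how many primes must be inverted, once and for all, for Theorem \ref{thm-serre} to have an
integral counterpart. Our main result is that one prime is enough.

\begin{theorem}\label{thm-163}
Let $G$ be a finite group. There is a smooth projective scheme $X$ over $\Z[1/163]$ such that
$X(\C)$ is connected with $\pi_1(X(\C))\simeq G$, and such that every geometric fibre of $X$ is
connected with \'etale fundamental group $G$.
\end{theorem}

In particular both $X$ and its universal cover have good reduction at all the primes $p\neq 163$
dividing $|G|$. Theorem \ref{thm-163} is a special case of the following statement, in which the
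Galois action on the fundamental group is prescribed as well.

\begin{theorem}[{see \S\ref{subsec-proof}}]\label{thm-main}
Let $\ell$ be a prime and $G$ a finite group. Assume one of the following:
\begin{enumerate}
\item there is a totally real number field which is unramified outside $\ell$ and in which $\ell$ is
not totally ramified; or
\item for each prime $p\neq \ell$ dividing $|G|$, the classes of $\ell$ and $-1$ generate a proper
subgroup of $(\Z/p\Z)^\times$.
\end{enumerate}
Let $\cG$ be a finite \'etale group scheme over $\Lambda$ with geometric fibre $G$. Then there is a
$\cG$-torsor $Y\to X$ of smooth projective $\Lambda$-schemes such that $Y(\C)$ and all geometric
fibres of $Y$ are connected and simply connected.
\end{theorem}

\begin{example}\label{ex-intro}
\leavevmode
\begin{enumerate}
\item Condition (1) does not involve $G$. It holds if $\Q(\zeta_{\ell^a})^+$ has class number greater
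than one for some $a$, as one sees from the Hilbert class field. By the computations of Schoof
\cite{Sch03} this covers about a quarter of the primes below $10000$, beginning with
$163$, $191$, $229$ and $257$. We check $\ell=163$ and $\ell=229$ by hand in Example \ref{ex-fields}.
\item Condition (2) is of use for every $\ell$. It allows every prime $p\equiv 1 \bmod 4$ modulo
which $\ell$ is a square. For instance, over $\Z[1/2]$ we obtain all groups whose order has no odd
prime factors other than primes $p\equiv 1\bmod 8$.
\end{enumerate}
\end{example}

\begin{remark}
The closest earlier work known to us is that of Sankaran \cite{San96}. He computed the fundamental
groups of compactified locally symmetric varieties over $\C$, and obtained Siegel modular varieties
with nontrivial finite fundamental group by imposing level structures at two coprime integers. A
level of that kind requires inverting at least two rational primes. The point of Theorem
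\ref{thm-main} is to make do with one.
\end{remark}

Let us describe the proof. A product construction reduces us to finding, for each prime $p$, a simply
connected smooth projective scheme with a free action of $\Z/p\Z$. Weil restriction allows us to look
for it over any finite \'etale $\Lambda$-algebra. We take a toroidal compactification $\oM$ of the
moduli space of abelian varieties with multiplication by a totally real field $F$ and full level
$\ell^2$ structure. If $F$ is unramified outside $\ell$ then $\oM$ is smooth over $\Lambda$ by the work
of Faltings--Chai and Lan. It is simply connected by the theorem of Bass--Milnor--Serre, as in
\cite{San96}.

The group $\Sp_{2g}(\cO_F/\ell^2)$ acts on $\oM$, and the action is far from free. However, an
element of order $p\neq\ell$ which fixes a point, in any characteristic and possibly at the boundary,
must have a characteristic polynomial with \emph{rational} coefficients (Proposition
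\ref{prop-rational}). This is a form of the argument by which Minkowski and Serre rule out torsion in
congruence subgroups. Each of the two conditions in Theorem \ref{thm-main} provides an element whose
characteristic polynomial is not rational. Under (1) we let it behave differently at two primes of
$F$ lying above the same rational prime $\ell$.

Our results stop short of two natural goals. We do not decide whether a nontrivial fundamental group
can occur over $\Z$ itself, and we do not realize all finite groups over $\Z[1/\ell]$ for every
$\ell$. See Remark \ref{rem-limits}.

The paper is organized as follows. In \S\ref{sec-prelim} we collect some lemmas on free actions and
on totally real fields. In \S\ref{sec-HS} we introduce $\oM$ and show that it is simply connected.
Fixed points are studied in \S\ref{sec-fixed}, and the theorems are proved in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

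Throughout, $\Lambda'$ denotes a nonzero finite \'etale $\Lambda$-algebra. An action of a finite group
on a scheme is \emph{free} if no element other than $1$ fixes a geometric point, of whatever
characteristic.

\subsection{Free actions}

\begin{definition}
A $\Lambda'$-scheme $Y$ is \emph{$1$-connected} if it is smooth and projective, and if for every
homomorphism $\Lambda'\to\C$ the resulting complex manifold is connected and simply connected. A
finite group is \emph{$\ell$-realizable} if it acts freely and $\Lambda'$-linearly on a $1$-connected
$\Lambda'$-scheme, for some $\Lambda'$.
\end{definition}

All geometric fibres of a $1$-connected scheme are connected and have trivial \'etale fundamental
group, because the specialization map of fundamental groups is surjective \cite[Expos\'e X]{SGA1}.
The class of $1$-connected schemes is stable under products and under enlarging $\Lambda'$.

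\begin{lemma}\label{lem-descent}
If $G$ is $\ell$-realizable, then the conclusion of Theorem \ref{thm-main} holds for $G$.
\end{lemma}

\begin{proof}
Let $G$ act freely on a $1$-connected $\Lambda'$-scheme $Y'$. After enlarging $\Lambda'$ and passing
to a factor, we may assume that $\Lambda'$ is connected and Galois over $\Lambda$, and that
$\cG_{\Lambda'}\simeq G$. Put $Y=\Res_{\Lambda'/\Lambda}Y'$; see \cite[\S7.6]{BLR90}. Then
$Y_{\Lambda'}$ is the product of the Galois conjugates of $Y'$. The exterior product of the conjugates
of an ample line bundle descends to $Y$. Hence $Y$ is a $1$-connected $\Lambda$-scheme.

The group scheme $\cG$ acts on $Y$ through the adjunction map
$\cG\to\Res_{\Lambda'/\Lambda}\cG_{\Lambda'}$. The projection $Y_{\Lambda'}\to Y'$ is equivariant, so
the action is free. As $Y$ is projective, the quotient $X=Y/\cG$ exists as a projective scheme, and
$Y\to X$ is a $\cG$-torsor. In particular $X$ is smooth.
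\end{proof}

\begin{lemma}\label{lem-induction}
If $\Z/p\Z$ is $\ell$-realizable for every prime $p$ dividing $|G|$, then so is $G$.
\end{lemma}

\begin{proof}
For each subgroup $H\subset G$ of prime order, choose a $1$-connected scheme $Y_H$ with a free action
of $H$. We may take all of them over the same $\Lambda'$. Set
\[
Z_H=\{f\colon G\to Y_H \mid f(hg)=h\cdot f(g)\text{ for all }h\in H,\ g\in G\}\simeq Y_H^{[G:H]},
\]
with $G$ acting by right translation. If $h\in H$ fixes a geometric point $f$ of $Z_H$, then
$f(1)=f(h)=h\cdot f(1)$, so $h=1$. Thus no element of prime order has a fixed point on the
$1$-connected scheme $\prod_H Z_H$, and $G$ acts freely on it.
\end{proof}

The prime $p=\ell$ can be treated in the manner of Godeaux.

\begin{lemma}\label{lem-ell}
The group $\Z/\ell\Z$ is $\ell$-realizable.
\end{lemma}

\begin{proof}
Choose $a$ with $\ell^a\geq 3\ell$ and let $\Lambda'=\Lambda[\zeta_{\ell^a}]$. Pick pairwise distinct
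roots of unity $c_{ij}\in\mu_{\ell^a}(\Lambda')$, indexed by $i\in\Z/\ell\Z$ and $j\in\{1,2,3\}$.
Their differences are units. Define $Y\subset\mathbb{P}^{3\ell-1}_{\Lambda'}$ by
\[
\sum_{i,j}c_{ij}^{\,k}\,x_{ij}^{\ell}=0\qquad(k=0,1,2).
\]
Every $3\times 3$ minor of the matrix $(c_{ij}^{\,k})$ is a Vandermonde determinant, hence a unit. It
follows first that every geometric point of $Y$ has at least four nonzero coordinates, and then that
the Jacobian matrix $(\ell\, c_{ij}^{\,k}x_{ij}^{\ell-1})$ has rank $3$ everywhere on $Y$. So $Y$ is a
smooth complete intersection of relative dimension $3\ell-4\geq 2$, and it is $1$-connected by the
Lefschetz hyperplane theorem.

The automorphism $x_{ij}\mapsto\zeta_\ell^{\,i}x_{ij}$ has order $\ell$ and preserves $Y$. The nonzero
coordinates of a fixed point all have the same index $i$, so there are at most three of them. Hence
there is no fixed point on $Y$.
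\end{proof}

\subsection{Totally real fields ramified at one prime}

\begin{lemma}\label{lem-two-primes}
Under condition \textup{(1)} of Theorem \ref{thm-main}, there is a totally real field which is
unramified outside $\ell$ and has at least two primes above $\ell$.
\end{lemma}

\begin{proof}
Let $F$ be the Galois closure of the given field $F_0$. It is totally real and unramified outside
$\ell$. Suppose that it has only one prime above $\ell$. Then the inertia group is normal, and its
fixed field is unramified at every prime. By Minkowski's theorem this fixed field is $\Q$. So $\ell$
is totally ramified in $F$, and therefore in $F_0$, contrary to the assumption.
\end{proof}

\begin{example}\label{ex-fields}
The polynomial $f=x^4-x^3-7x^2+2x+9$ has invariants $I=163$ and $J=-25\cdot 163$, so its discriminant
is $(4I^3-J^2)/27=163^2$. It has no rational root and factors as $(x+1)(x^3+x+1)$ modulo $2$, so it is
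irreducible. Its values at $-3$, $-3/2$, $0$, $2$, $3$ alternate in sign. Thus $f$ defines a totally
real quartic field unramified outside $163$. If $163$ were totally ramified, then $163^3$ would divide
the discriminant. So condition (1) holds for $\ell=163$.

In the same way the cubic $x^3-4x-1$, of discriminant $229$, shows that it holds for $\ell=229$.
\end{example}

\section{Compactified Hilbert--Siegel varieties}\label{sec-HS}

In this section and the next, $F$ is a totally real field of degree $d\geq 1$ which is unramified
outside $\ell$, and $\cO$ is its ring of integers. We fix $g\geq 2$ and put $n=\ell^2$. Let
$L=\cO^{2g}$ with its standard alternating form $\psi$, and write
\[
\oG=\Sp_{2g}(\cO/n\cO),\qquad \Gamma(n)=\ker\big(\Sp_{2g}(\cO)\to\oG\big).
\]

\subsection{Integral models}

The triple $(\cO,L,\Tr_{F/\Q}\circ\psi)$ is a PEL datum of type C with reflex field $\Q$. The
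discriminant of $\cO$ and the index of $L$ in its dual are powers of $\ell$. As there is no factor of
type D, every prime other than $\ell$ is a good prime for this datum in the sense of
\cite[\S1.4.1]{Lan13}. This includes the prime $2$ when $\ell$ is odd.

Let $M$ be the associated moduli space over $\Lambda$ of principal level $n$. It classifies tuples
$(A,\lambda,\iota,\alpha)$, where
\begin{itemize}
\item $A$ is an abelian scheme of relative dimension $dg$, and $\lambda$ is a polarization of
$\ell$-power degree;
\item $\iota\colon\cO\to\End(A)$ is an action which is fixed by the Rosati involution and satisfies the
determinant condition; and
\item $\alpha\colon L/nL\simeq A[n]$ is an $\cO$-linear principal level structure.
\end{itemize}
Since $n\geq 3$, the space $M$ is a fine moduli space, smooth over $\Lambda$. From now on $A$ denotes
the universal abelian scheme.

An element $\gamma\in\oG$ acts on $M$ by replacing $\alpha$ with $\alpha\circ\gamma^{-1}$. This leaves
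$(A,\lambda,\iota)$ unchanged, so the action lifts to $A$, compatibly with the group law, with
$\lambda$ and with $\iota$. If $s_v\colon M\to A$ is the section $\alpha(v)$, then
\begin{equation}\label{eqn-sections}
\gamma\circ s_v\circ\gamma^{-1}=s_{\gamma v}\qquad(v\in L/nL).
\end{equation}

We shall also use the complex uniformization of $M$; see \cite[\S8]{Kot92}. Let $\fH$ be the product
of $d$ copies of the Siegel upper half space of degree $g$. The connected components of $M(\C)$ are
indexed by the primitive $n$-th roots of unity, which record the multiplier of $\alpha$ with respect
to the Weil pairing. Each component is isomorphic to $\Gamma(n)\backslash\fH$ and is stable under
$\oG$.

\begin{theorem}[Faltings--Chai, Lan]\label{thm-lan}
There is a smooth projective $\Lambda$-scheme $\oM$ containing $M$ as a dense open subscheme, such that
the action of $\oG$ extends to $\oM$ and $A$ extends to a semi-abelian scheme $\cA\to\oM$.
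\end{theorem}

\begin{proof}
For $F=\Q$ see \cite[Theorems IV.6.7 and V.5.8]{FC90}. In general, choose a smooth projective
compatible collection of cone decompositions at level one \cite[Proposition 7.3.1.4]{Lan13}, and
consider the collection that it induces at level $n$. Passing to principal level $n$ multiplies each
of the relevant lattices by $n$, so the induced collection is again smooth and projective. By
construction it is stable under $\oG$. The corresponding toroidal compactification is smooth and
proper over $\Lambda$ and carries a semi-abelian extension of $A$ by \cite[Theorem 6.4.1.1]{Lan13}. It
is a projective scheme by \cite[Theorem 7.3.3.4]{Lan13}, the principal level $n\geq 3$ being neat. The
action extends by \cite[Proposition 6.4.3.4]{Lan13}.
\end{proof}

Over a normal noetherian base, a homomorphism of semi-abelian schemes extends uniquely from a dense
open subscheme \cite[Proposition I.2.7]{FC90}. Hence the actions of $\cO$ and $\oG$ on $A$ extend to
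commuting actions on $\cA$.

\subsection{The fundamental group}

The next statement is a special case of the results of \cite{San96}. We include the short argument.

\begin{proposition}\label{prop-sc}
Every smooth projective complex variety birational to $\Gamma(n)\backslash\fH$ is simply connected.
\end{proposition}

\begin{proof}
The fundamental group is a birational invariant of smooth projective varieties, so it is enough to
consider a smooth projective toroidal compactification $Z$ of $\Gamma(n)\backslash\fH$ as in
\cite{AMRT}. The group $\Gamma(n)$ acts freely on the contractible space $\fH$, so we have a surjection
$\rho\colon\Gamma(n)\to\pi_1(Z)$.

Let $U$ be an $\Sp_{2g}(\cO)$-conjugate of the unipotent radical of the Siegel parabolic subgroup,
and put $U_\Z=U\cap\Gamma(n)$. Then $U_\Z\backslash\fH$ is an open subset of the torus
$U_\Z\otimes\C^\times$. A cone of maximal dimension in the decomposition attached to $U$ is generated
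by a basis of $U_\Z$, and defines a chart $\C^r\supset(\C^\times)^r=U_\Z\otimes\C^\times$. For a small
disc $\Delta$ the punctured polydisc $(\Delta^*)^r$ lies in $U_\Z\backslash\fH$. By the construction of
$Z$, the map $(\Delta^*)^r\to Z$ extends to $\Delta^r$. Since $\pi_1((\Delta^*)^r)=U_\Z$, we conclude
that $\rho(U_\Z)=1$.

Thus $\ker\rho$ contains all $\Sp_{2g}(\cO)$-conjugates of the matrices
$\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$, where $B$ is symmetric with entries in
$n\cO$. Because $g\geq 2$ and $F$ has a real place, these conjugates generate $\Gamma(n)$, by the
theorem of Bass--Milnor--Serre \cite[\S12]{BMS67}. Hence $\pi_1(Z)=1$.
\end{proof}

\begin{corollary}\label{cor-criterion}
Suppose that some $\gamma\in\oG$ of prime order $p$ fixes no geometric point of $\oM$. Then $\Z/p\Z$
is $\ell$-realizable.
\end{corollary}

\begin{proof}
As $\oM$ is smooth and proper over $\Lambda$, the ring $\Lambda'=\mathrm{H}^0(\oM,\cO_{\oM})$ is finite
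\'etale over $\Lambda$. The complex fibres of $\oM\to\Spec\Lambda'$ are the connected components of
$\oM(\C)$. So $\oM$ is a $1$-connected $\Lambda'$-scheme by Proposition \ref{prop-sc}. The element
$\gamma$ preserves each component, so it acts $\Lambda'$-linearly.
\end{proof}

\section{Fixed points and characteristic polynomials}\label{sec-fixed}

For a prime $p$, write $\Phi_p(t)=(t^p-1)/(t-1)$.

\begin{proposition}\label{prop-rational}
Let $\gamma\in\oG$ have prime order $p\neq\ell$, and suppose that $\gamma$ fixes a geometric point $x$
of $\oM$. Then there are integers $a,b\geq 0$ such that, for every prime $\fl$ of $\cO$ above $\ell$,
the characteristic polynomial of $\gamma$ on the $\cO/\fl$-vector space $L/\fl L$ is
$(t-1)^a\Phi_p(t)^b$.
\end{proposition}

We stress that $a$ and $b$ do not depend on $\fl$, and that $x$ may have characteristic $p$. The proof
occupies the rest of this section.

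\subsection{An operator on the Tate module}

Let $R$ be the strict henselization of $\oM$ at $x$. It is a regular local ring. Denote its residue
field by $k$ and its fraction field by $K$, and fix an algebraic closure $\oK$ of $K$. Since $\gamma$
fixes $x$, it acts on $\Spec R$ and induces the identity on $\Spec k$. Choose an automorphism
$\tilde\gamma$ of $\Spec\oK$ lying over $\gamma$. The generic point of $\Spec R$ maps to $M$, and we
let $A(\oK)$ be the group of points of $A$ above it. The formula
\[
\theta(P)=\gamma\circ P\circ\tilde\gamma^{-1}
\]
defines an $\cO$-linear automorphism of $A(\oK)$, and hence of the Tate modules $T=T_\ell A(\oK)$ and
$V=T\otimes\Q$. By \eqref{eqn-sections}, the operator $\theta$ acts on $T/nT\simeq L/nL$ as $\gamma$.
Note that $T$ is free of rank $2g$ over $\cO\otimes\Z_\ell$. It is therefore enough to prove that
\begin{equation}\label{eqn-goal}
\det\nolimits_{F\otimes\Q_\ell}(t-\theta\mid V)=(t-1)^a\Phi_p(t)^b
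\end{equation}
for some integers $a,b\geq 0$.

The roots of unity of $\ell$-power order in $\oK$ lie in $R$ and inject into $k$, so $\tilde\gamma$
fixes them. As $\gamma$ respects $\lambda$, the operator $\theta$ preserves the Weil pairing
$V\times V\to\Q_\ell(1)$. This pairing is perfect, and the elements of $F$ are self-adjoint for it.
After choosing a basis of $\Q_\ell(1)$, it is thus the trace of a unique $F\otimes\Q_\ell$-bilinear
form. That form is again perfect and $\theta$-invariant.

\subsection{The filtration given by the special fibre}

The fibre of $\cA$ at $x$ is an extension
\[
0\to S\to\cA_x\to B\to 0
\]
of an abelian variety $B$ by a torus $S$. The element $\gamma$ induces an $\cO$-linear automorphism
$\gamma_x$ of $\cA_x$ with $\gamma_x^p=1$. Both $\gamma_x$ and $\cO$ preserve $S$.

The group schemes $\cA[\ell^m]$ are \'etale and separated over $R$. So reduction is a bijection
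$\cA(R)[\ell^m]\to\cA_x[\ell^m]$, and $\cA(R)[\ell^m]$ injects into $A(\oK)$. In this way we obtain
$F\otimes\Q_\ell$-submodules
\[
V^t=V_\ell(S)\ \subset\ V^f=V_\ell(\cA_x)\ \subset\ V.
\]
They are stable under $\theta$, and $\theta$ acts on them through $\gamma_x$.

\begin{lemma}\label{lem-orthogonal}
The pairing on $V$ identifies $V/V^f$ with the $F\otimes\Q_\ell$-dual of $V^t$, compatibly with
$\theta$.
\end{lemma}

\begin{proof}
We must show that $V^t$ is the orthogonal complement of $V^f$. The order of vanishing along the
maximal ideal of $R$ is a discrete valuation of $K$ whose valuation ring dominates $R$. Let
$R'\subset\oK$ be a strict henselization of this valuation ring. The special fibre of $\cA_{R'}$ is
obtained from that of $\cA_R$ by a field extension. Hence $V^f$ and $V^t$ are the fixed part and the
toric part of the Tate module of an abelian variety with semistable reduction over $R'$. The assertion
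is now Grothendieck's orthogonality theorem \cite[Expos\'e IX, \S2]{SGA7}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rational}]
The prime $p$ is unramified in $F$ and totally ramified in $\Q(\zeta_p)$, so $\Phi_p$ is irreducible
over $F$. Therefore
\[
E=F[t]/(t^p-1)=F\times F(\zeta_p)
\]
is a product of two fields. It acts on $S$ and on $B$ up to isogeny, with $t$ acting by $\gamma_x$. We
claim that each of $V^t$ and $V^f/V^t$ is isomorphic, as an $E\otimes\Q_\ell$-module, to
\begin{equation}\label{eqn-shape}
(F\otimes\Q_\ell)^{\oplus a'}\oplus(F(\zeta_p)\otimes\Q_\ell)^{\oplus b'}
\end{equation}
for suitable integers $a',b'\geq 0$.

For $V^t=X_*(S)\otimes\Q_\ell(1)$ this holds because $X_*(S)\otimes\Q$ is an $E$-module. For
$V^f/V^t=V_\ell(B)$, the idempotents of $E$ split $B$ up to isogeny into two abelian varieties, each
with an action of a number field. If a number field $E_0$ acts on an abelian variety $B_0$, then a
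primitive element of $E_0$ has a characteristic polynomial on $V_\ell(B_0)$ with rational coefficients
\cite[\S19, Theorem 4]{Mum70}. This polynomial must be a power of the minimal polynomial, so
$V_\ell(B_0)$ is free over $E_0\otimes\Q_\ell$. The claim follows.

On the module \eqref{eqn-shape}, the characteristic polynomial of $\theta$ over $F\otimes\Q_\ell$ is
$(t-1)^{a'}\Phi_p(t)^{b'}$. Inversion permutes the roots of this polynomial and preserves their
multiplicities. So by Lemma \ref{lem-orthogonal} the operator $\theta$ has the same characteristic
polynomial on $V/V^f$ as on $V^t$. Multiplying the three polynomials gives \eqref{eqn-goal}.
\end{proof}

\section{Realization of finite groups}\label{sec-main}

\subsection{Elements without fixed points}

For $c\in\GL_g$ we write $m(c)=\diag(c,{}^t c^{-1})\in\Sp_{2g}$.

\begin{proposition}\label{prop-two-primes}
Under condition \textup{(1)} of Theorem \ref{thm-main}, the group $\Z/p\Z$ is $\ell$-realizable for
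every prime $p\neq\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-two-primes} we may take $F$ with two distinct primes $\fl_1$ and $\fl_2$ above
$\ell$. Let $g=p$, and let $c\in\GL_p(\Z)$ be the permutation matrix of a $p$-cycle. We have
\[
\oG=\prod_{\fl\mid\ell}\Sp_{2p}(\cO_\fl/n\cO_\fl).
\]
Let $\gamma$ be the element whose component at $\fl_1$ is $m(c)$ and whose other components are
trivial. It has order $p$. Its characteristic polynomial is $(t-1)^2\Phi_p(t)^2$ modulo $\fl_1$, and
$(t-1)^{2p}$ modulo $\fl_2$.

Since $\Phi_p(1)=p$ is invertible modulo $\ell$, these two polynomials correspond to $b=2$ and $b=0$
respectively, and to no other value of $b$. By Proposition \ref{prop-rational} the element $\gamma$ has
no fixed point on $\oM$, and Corollary \ref{cor-criterion} applies.
\end{proof}

\begin{proposition}\label{prop-non-inert}
Let $\ell$ be any prime. Let $p\neq\ell$ be a prime such that $\ell$ and $-1$ generate a proper
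subgroup $H$ of $(\Z/p\Z)^\times$. Then $\Z/p\Z$ is $\ell$-realizable.
\end{proposition}

\begin{proof}
The hypothesis forces $p\geq 5$, so $|H|\geq 2$. Take $F=\Q$ and $g=|H|$. Let
$\zeta\in\overline{\Q}_\ell$ be a primitive $p$-th root of unity, and put
\[
f(t)=\prod_{h\in H}(t-\zeta^h).
\]
The group $\Gal(\Q_\ell(\zeta)/\Q_\ell)$ is generated by $\zeta\mapsto\zeta^\ell$, so
$f\in\Z_\ell[t]$. As $f$ divides $t^p-1$, its companion matrix $c\in\GL_g(\Z_\ell)$ satisfies $c^p=1$.
Let $\gamma\in\oG$ be the reduction of $m(c)$. Since $-1\in H$, the characteristic polynomial of
$\gamma$ modulo $\ell$ is $f^2$.

The $p$-th roots of unity remain distinct modulo $\ell$, and $f^2$ vanishes at some of the primitive
ones but not at all of them. Hence $\gamma$ has order $p$, and its characteristic polynomial is not of
the form $(t-1)^a\Phi_p(t)^b$. We conclude by Proposition \ref{prop-rational} and Corollary
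\ref{cor-criterion}.
\end{proof}

\subsection{Proof of the main theorems}\label{subsec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $p$ be a prime dividing $|G|$. The group $\Z/p\Z$ is $\ell$-realizable: by Lemma \ref{lem-ell} if
$p=\ell$, and otherwise by Proposition \ref{prop-two-primes} in case (1) and by Proposition
\ref{prop-non-inert} in case (2). So $G$ is $\ell$-realizable by Lemma \ref{lem-induction}, and Lemma
\ref{lem-descent} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-163}]
By Example \ref{ex-fields} we may apply Theorem \ref{thm-main} with $\ell=163$ and $\cG$ constant. On
complex points and on every geometric fibre, $Y\to X$ is then a $G$-covering by a connected and simply
connected space.
\end{proof}

Since the covering stays \'etale at the primes dividing $|G|$, the usual pathologies of characteristic
$p$ can be arranged at any finite set of primes without enlarging the set of bad primes.

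\begin{corollary}
Let $P$ be a finite set of primes not containing $163$. There is a smooth projective scheme $X$ over
$\Z[1/163]$ with geometrically connected fibres such that $\mathrm{H}^1(X_\Q,\cO_{X_\Q})=0$, while for
each $p\in P$ we have $\mathrm{H}^1(X_{\mathbb{F}_p},\cO_{X_{\mathbb{F}_p}})\neq 0$ and the Picard
scheme of $X_{\mathbb{F}_p}$ is not reduced.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-163} to $G=\prod_{p\in P}\Z/p\Z$. All geometric fibres have finite fundamental
group, so their Picard schemes have dimension zero. This gives the vanishing over $\Q$. For $p\in P$,
the Artin--Schreier sequence embeds the nonzero group
$\mathrm{H}^1_{\text{\'et}}(X_{\overline{\mathbb{F}}_p},\Z/p\Z)$ into
$\mathrm{H}^1(X_{\overline{\mathbb{F}}_p},\cO_{X_{\overline{\mathbb{F}}_p}})$, which is the tangent
space of the Picard scheme.
\end{proof}

\begin{remark}\label{rem-limits}
Let us indicate where the method stops. Suppose that $\ell$ is totally ramified in $F$, and that
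$\ell$ and $-1$ generate $(\Z/p\Z)^\times$. The eigenvalues of an element of
$\Sp_{2g}(\mathbb{F}_\ell)$ are permuted by the $\ell$-th power map and by inversion. So every element
of order $p$ in $\oG$ satisfies the conclusion of Proposition \ref{prop-rational}, and our criterion
says nothing. For example, we do not know whether $\Z/3\Z$ is $2$-realizable. Over $\Z$ no level
structure is available at all.
\end{remark}

\end{document}
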